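\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\def\R{\mathbb{R}}
\def\N{\mathbb{N}}
\def\E{\mathcal{E}}
\def\Br{{\rm Br}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}
\title[Minimizers of Steklov eigenvalues]{Minimizers of Steklov eigenvalues on combinatorial graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
In this paper, we characterize the connected combinatorial graphs on $n=im+s$ vertices that minimize the $i^{\rm th}$ Steklov eigenvalue, for every remainder $1\leq s\leq i-1$. The cases $s\geq2$ were left open by Yu and Yu, and for Laplacian eigenvalues by Friedman. Our argument covers both problems. A Steklov minimizer consists of at least $i-s+1$ minimal brooms attached to a core that satisfies one eigenvalue inequality, and for fixed $i$ there are $\exp((s-1+o(1))\pi\sqrt{m/6})$ minimizers. We also sharpen the lower bound of Yu and Yu by finding the minimum of each Steklov eigenvalue when the number of leaves is prescribed together with the number of vertices.
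\end{abstract}
\maketitle

\section{Introduction}
The Steklov eigenvalues of a compact Riemannian manifold with boundary form the spectrum of the operator that takes a function on the boundary to the normal derivative of its harmonic extension. Finding their extremal values, and the spaces on which these are attained, is a central problem of spectral geometry.

The discrete theory goes back to Hua, Huang and Wang \cite{HHW} and to Hassannezhad and Miclo \cite{HM}. Upper bounds and maximizers on trees have been studied in \cite{HH,LZ,AJLY,ALS}. In the other direction, Perrin \cite{Pe} bounded the first positive eigenvalue from below by means of the size and the diameter of the boundary. Yu and Yu \cite{YY} found the minimum of every Steklov eigenvalue on connected graphs of given order, as Friedman \cite{FR96} had done for the Laplacian. Related problems on metric graphs, where no integrality is involved, are treated in \cite{Fl,NN}.

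In this paper, we complete and refine the main theorem of \cite{YY}. All graphs are finite and simple, and $\N=\{1,2,\dots\}$. We need the following notions.
\begin{defn}
\begin{enumerate}
\item Let $G$ be a connected graph with Laplacian matrix $L_G$, and let $B\subset V(G)$. The Steklov eigenvalues $\sigma_1\leq\cdots\leq\sigma_{|B|}$ of $(G,B)$ are the eigenvalues of the problem $L_Gf=\sigma\mathbf 1_Bf$. We put $\sigma_i=+\infty$ for $i>|B|$. When $B$ is the set of leaves, $G$ is called a combinatorial graph.
\item Let $H$ be a connected graph and $\emptyset\neq S\subset V(H)$. Let $B$ be the set of leaves of $H$ outside $S$. We write $\lambda_1(H,S)\leq\lambda_2(H,S)\leq\cdots$ for the eigenvalues of the problem
$$L_Hf=\lambda\mathbf 1_Bf\ \mbox{ on }V(H)\setminus S,\qquad f|_S=0,$$
with $\lambda_0=0$ and $\lambda_q=+\infty$ for $q>|B|$.
\item For $a\geq0$ and $d\geq1$, the broom $\Br[a,d]$ is the path $v_0\sim\cdots\sim v_a$ with $d$ leaves added at $v_a$. Its root is $v_0$. It is minimal if $|a-d|\leq1$, and $\Br(m)$ stands for any minimal broom with $m$ edges. To attach a rooted tree to a vertex means to identify its root with that vertex.
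\end{enumerate}
\end{defn}
Throughout the paper,
$$t_m=\left\lfloor\frac{m^2}4\right\rfloor,\qquad\Lambda(m)=\frac1{1+t_m}.$$
Let $G$ be a connected combinatorial graph on $n=im+s$ vertices, where $0\leq s<i$. For $s=0$, the minimum of $\sigma_i(G)$ and all minimizers were found in \cite{YY}. For $s\geq1$, it was shown there that the minimum is $\Lambda(m)$, but the minimizers were found only for $s=1$. As pointed out in \cite{YY}, the same cases are open in \cite{FR96}. So we ask: \emph{Which graphs are extremal when $2\leq s\leq i-1$? What is the minimum when the number of leaves is also given?}

Our answer to the first question is as follows.
\begin{thm}\label{thm-main}
Let $m\geq1$ and $1\leq s<i$, and let $G$ be a connected combinatorial graph on $n=im+s$ vertices.
\begin{enumerate}
\item We have $\sigma_i(G)\geq\Lambda(m)$. Equality holds if and only if there are an integer $q\geq0$, a connected graph $H$ on $qm+s$ vertices and a set $S\subset V(H)$ with
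\begin{equation}\label{eq-core}
1\leq|S|\leq s-q,\qquad\lambda_q(H,S)\leq\Lambda(m),
\end{equation}
such that $G$ is obtained from $H$ by attaching $i-q$ brooms $\Br(m)$ to the vertices of $S$, at least one to each. In this case $\sigma_{s+1}(G)=\cdots=\sigma_i(G)$.
\item Let $m\geq2$ and let $(H,S)$ be as in (1). After the leaves outside $S$ are deleted from $H$, all degrees are at most $2s$, and at most $8s-6$ vertices have degree different from $2$.
\item For $s=2$ and $m\geq2$, the minimizers are exactly the following trees:
\begin{enumerate}
\item an edge with $i$ brooms $\Br(m)$ attached to its ends in any way;
\item a path $v_0\sim\cdots\sim v_a$ with $i-1$ brooms $\Br(m)$ attached to $v_0$ and $d_j\geq0$ leaves added at each $v_j$, where $a,d_a\geq1$, $a+d_0+\cdots+d_a=m+1$ and
\begin{equation}\label{eq-poly}
1+\sum_{r=1}^a(-t_m)^{-r}\sum_{0=j_0<j_1<\cdots<j_r\leq a}\ \prod_{l=1}^r(j_l-j_{l-1})d_{j_l}\leq0.
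\end{equation}
\end{enumerate}
\item Let $M$ be the number of minimizers up to isomorphism. For fixed $i,s$ and $m\to\infty$,
\begin{equation}\label{eq-count-m}
\log M=(s-1+o(1))\,\pi\sqrt{m/6}.
\end{equation}
For fixed $m,s$ and $i\to\infty$,
\begin{equation}\label{eq-count-i}
M\sim\frac{\gamma_s}{s!\,(\epsilon s-1)!}\,i^{\epsilon s-1}.
\end{equation}
Here $\gamma_s$ is the number of connected graphs on the vertex set $\{1,\dots,s\}$, and $\epsilon\in\{1,2\}$ is the number of minimal brooms with $m$ edges.
\end{enumerate}
\end{thm}
We call $(H,S)$ a core. For $s=1$ the core is a point, and we recover the stars of \cite{YY}. For $q=0$ the core is any connected graph on $s$ vertices, and one might expect that there are no other minimizers. The proof of \eqref{eq-count-i} shows that almost all minimizers are of this kind as $i\to\infty$. By \eqref{eq-count-m}, almost none are as $m\to\infty$ when $s\geq2$.

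Part (1) is a criterion and not a list, since it involves an inequality on the core. This is unavoidable: for an arbitrary $(H,S)$, that inequality is equivalent to the minimality of a suitable graph (see Remark \ref{rem-universal}). Part (2) says that, apart from their leaves, the cores with a given $s$ are subdivisions of finitely many graphs, independent of $i$ and $m$.

The same proof applies to the Laplacian eigenvalues $\mu_1\leq\mu_2\leq\cdots$.
\begin{thm}\label{thm-Laplace}
Part (1) of Theorem \ref{thm-main} remains true when $\sigma_j$ is replaced by $\mu_j$, the number $\Lambda(m)$ by $4\sin^2\frac{\pi}{4m+2}$, the broom $\Br(m)$ by the path with $m$ edges rooted at an end, and $\lambda_q(H,S)$ by the $q^{\rm th}$ smallest eigenvalue of $L_H$ with the rows and columns of $S$ deleted.
\end{thm}

We turn to the second question. Fix $2\leq i\leq b$ and consider graphs with $b$ leaves and $k=n-b\geq1$ other vertices. If $k<i$, then $\sigma_i=1$ by Lemma \ref{lem-leaves}. For $k\geq i$, define
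$$F(k)=\max\left\{t\in\N\ \Big|\ \left(\tfrac ki,\tfrac bi\right)\in{\rm conv}\{(a,d)\in\N^2\ |\ ad\geq t\}\right\},$$
and let $F(k)=0$ for $k<i$. For real $t>0$, define $R_t$ on $\N^3$ as follows. Put $R_t(1,a,d)=(t/d-a+1)^{-1}$ if $a=\lceil t/d\rceil$, and $R_t(1,a,d)=-\infty$ otherwise. If the first entry of $w$ is at least $2$, put
\begin{equation}\label{eq-recursion}
R_t(w)=\max_{\substack{w'+w''=w\\R_t(w'')>1}}\left(R_t(w')-\frac{R_t(w'')}{R_t(w'')-1}\right),\qquad\max\emptyset=-\infty.
\end{equation}
A \emph{comb of brooms} over a graph $X$ is obtained by attaching one broom to each vertex of $X$.
\begin{thm}\label{thm-leaves}
Let $2\leq i\leq\min\{k,b\}$. Let $\frac1{1+\tau}$ be the minimum of $\sigma_i$ over the connected combinatorial graphs with $n=k+b$ vertices and $b$ leaves.
\begin{enumerate}
\item The minimum is attained by a comb of brooms over a tree on $i$ vertices, and $F(k-1)\leq\tau\leq F(k)$.
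\item $\tau=\max\big(\{F(k-1)\}\cup\{t>0\ |\ R_t(i,k,b)\geq0\}\big)$.
\item If $\tau>F(k-1)$, every minimizer is a comb of brooms over a connected graph on $i$ vertices.
\item Every graph $G$ in this class satisfies
$$\sigma_i(G)\geq\frac{h}{h+n-b-1},\qquad\mbox{where }h=\sum_{j=0}^{i-1}\left\lfloor\frac{b+j}i\right\rfloor^{-1}.$$
The bound is attained whenever $(n-b-1)/h$ is a common multiple of $\lfloor b/i\rfloor$ and $\lceil b/i\rceil$.
\end{enumerate}
\end{thm}
For example, when $n=100$ and $b=6$ the minimum of $\sigma_3$ is $\frac1{63}$, while the bound of \cite{YY} is $\frac1{273}$. For $i=2$, the number $h$ is the constant in Perrin's estimate $\sigma_2\geq h/{\rm diam}(B)$, and the extremal dumbbells already appear in \cite{Pe}. When $F(k-1)=F(k)$, part (1) gives the minimum directly. In the remaining cases we obtain it from the recursion \eqref{eq-recursion}, and we do not have a closed formula. A version of (1) for arbitrary boundary sets is contained in Theorem \ref{thm-loaded}.

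Our strategy begins, as in \cite{FR96,YY}, with trees, but it does not use clump numbers. A tree with $N$ eigenvalues at most $\lambda$ contains $N$ disjoint pieces whose first Dirichlet eigenvalues are at most $\lambda$. For $\lambda=\Lambda(m)$, each piece has at least $m+1$ vertices unless it is a minimal broom. This bounds $N$ in terms of the number of pendant minimal brooms. The bound survives when edges are added, because an edge that spoils one of two brooms with a common root also pushes an eigenvalue above $\lambda$.

The rest of the paper is arranged as follows. Section \ref{sec-pre} collects notation and elementary lemmas. In Section \ref{sec-cells} we cut trees into pieces, and in Section \ref{sec-first} we estimate the first eigenvalue of a piece. The counting inequality is proved in Section \ref{sec-count}. Theorems \ref{thm-main} and \ref{thm-Laplace} are proved in Section \ref{sec-rigidity}, and Theorem \ref{thm-leaves} in Section \ref{sec-leaves}.

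\section{Preliminaries}\label{sec-pre}
For a graph $G$, let $\E_G(f)=\sum_{xy\in E(G)}(f(x)-f(y))^2$. A \emph{load} on $G$ is a nonzero function $\rho:V(G)\to\N\cup\{0\}$, and we write $\|f\|_\rho^2=\sum_x\rho(x)f(x)^2$. For connected $G$, let $\nu_1(G,\rho)\leq\nu_2(G,\rho)\leq\cdots$ be the eigenvalues of $L_Gf=\nu\rho f$, followed by $+\infty$. They are the Steklov eigenvalues for the boundary $\{\rho>0\}$ with the measure $\rho$.

For a quadratic form $Q$, let $N(Q)$ be the largest dimension of a subspace on which $Q\leq0$. For $\nu>0$,
\begin{equation}\label{eq-inertia}
\nu_i(G,\rho)\leq\nu\iff N(\E_G-\nu\|\cdot\|_\rho^2)\geq i.
\end{equation}
Indeed, every function is the sum of one that is harmonic on $\{\rho=0\}$ and one that vanishes on $\{\rho>0\}$. This splitting is orthogonal for the form, which is positive definite on the second summand. The same criterion holds under Dirichlet conditions. By \eqref{eq-inertia}, $\nu_i(T,\rho)\leq\nu_i(G,\rho)$ for every spanning tree $T$ of $G$.

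Let $G$ be a connected combinatorial graph with at least three vertices. We denote by $G^\circ$ the graph $G$ without its leaves, and by $\rho(v)$ the number of leaves adjacent to $v$. For a pair $(H,S)$ we define $(H^\circ,\rho)$ in the same way, deleting only the leaves outside $S$.
\begin{lem}\label{lem-leaves}
If $G$ has $b$ leaves and $2\leq i\leq b$, then
$$\frac1{\sigma_i(G)}=1+\frac1{\nu_i(G^\circ,\rho)}.$$
Moreover, for $t>0$, we have $\lambda_q(H,S)\leq\frac1{1+t}$ if and only if $t\E_{H^\circ}(u)\leq\|u\|_\rho^2$ on a $q$-dimensional space of functions on $H^\circ$ vanishing on $S$.
\end{lem}
\begin{proof}
Let $x'$ be the neighbor of the leaf $x$. For $0<\sigma<1$, the form $\E_G(f)-\sigma\sum_{x\in B}f(x)^2$ equals
$$\E_{G^\circ}(f)-\frac{\sigma}{1-\sigma}\|f\|_\rho^2+(1-\sigma)\sum_{x\in B}\left(f(x)-\frac{f(x')}{1-\sigma}\right)^2.$$
So $\sigma_i\leq\sigma$ if and only if $\nu_i\leq\frac\sigma{1-\sigma}$. The functions supported on $B$ show that $\sigma_i\leq1$, and the first claim follows. The same identity for $H$ gives the second.
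\end{proof}
We will often use the following fact. For $m\geq2$ and $a,d\in\N$,
\begin{equation}\label{eq-ad}
ad\geq t_m\ \Longrightarrow\ a+d\geq m,
\end{equation}
and if in addition $a+d=m$, then $ad=t_m$ and $|a-d|\leq1$.

Next we introduce the model paths. Let $D\in\{1,\infty\}$ be an upper bound for the values of the load. The case $D=\infty$ corresponds to the graphs $G^\circ$, and $D=1$ to graphs with an arbitrary boundary.
\begin{defn}
Let $a,d\in\N$ with $d\leq Da$. The loaded path $P_D(a,d)$ is $v_1\sim\cdots\sim v_a$ with the following load $\rho^*$. If $D=\infty$, it is $d$ at $v_a$. If $D=1$, it is $1$ at each of the last $d$ vertices. It vanishes elsewhere. For $\theta>0$, let
$$\kappa_D(a,d,\theta)=\min_g\frac{g_1^2/\theta+\sum_{j<a}(g_{j+1}-g_j)^2}{\sum_j\rho^*(v_j)g_j^2}.$$
A \emph{comb} over a connected graph $X$ on $\{1,\dots,i\}$ is formed by identifying each vertex $j$ with the first vertex of a path $P_D(a_j,d_j)$, called a tooth.
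\end{defn}
\begin{lem}\label{lem-path}
The quotient above has a nonnegative minimizer, and each such minimizer satisfies $0<g_1<\cdots<g_a$. The number $\kappa_D$ is strictly decreasing in $\theta$, and
$$\kappa_\infty(a,d,\theta)=\frac1{d(a-1+\theta)},\qquad\kappa_1(a,a,1)=4\sin^2\frac\pi{4a+2}.$$
\end{lem}
\begin{proof}
Replacing $g$ by $|g|$ does not increase the quotient. Summing the eigenvalue equations gives
$$g_1/\theta=\kappa_D\sum_l\rho^*(v_l)g_l,\qquad g_{j+1}-g_j=\kappa_D\sum_{l>j}\rho^*(v_l)g_l.$$
As $\rho^*(v_a)>0$, a nonnegative minimizer is positive and strictly increasing. Since $g_1>0$, the minimum strictly decreases with $\theta$. The two formulas come from the positive eigenfunctions $g_j=j-1+\theta$ and $g_j=\sin\frac{j\pi}{2a+1}$.
\end{proof}
\begin{lem}\label{lem-comb}
Consider a comb over $X$ with teeth $P_D(a_j,d_j)$. Let $\theta_j>0$ and $\kappa^{(j)}=\kappa_D(a_j,d_j,\theta_j)$. There are constants $\beta_j>0$ with the following property. If the form
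\begin{equation}\label{eq-comb}
\E_X(x)-\sum_jx_j^2/\theta_j+\sum_j\beta_j(\kappa^{(j)}-\nu)x_j^2
\end{equation}
on $\R^i$ is nonpositive for some $\nu>0$, then the comb has $\nu_i\leq\nu$. If it is negative definite, then $\nu_i<\nu$.
\end{lem}
\begin{proof}
Let $g^{(j)}$ be the minimizer for $\kappa^{(j)}$ with first entry $1$, and let $\beta_j=\|g^{(j)}\|_{\rho^*}^2$. If $f=x_jg^{(j)}$ on the $j^{\rm th}$ tooth, then $\E(f)-\nu\|f\|_\rho^2$ is equal to \eqref{eq-comb}. Now apply \eqref{eq-inertia}, with a slightly smaller $\nu$ in the definite case.
\end{proof}
The next lemma is an instance of the well-known integer decomposition property of lattice polygons.
\begin{lem}\label{lem-hull}
For $k,b\geq i$, $F(k)$ is the maximum of $\min_ja_jd_j$ over all $a_1,d_1,\dots,a_i,d_i\in\N$ with $\sum a_j\leq k$ and $\sum d_j\leq b$.
\end{lem}
\begin{proof}
Given such pairs, increase $a_1$ and $d_1$ until the sums are $k$ and $b$. Their average is then $(k/i,b/i)$, so $F(k)\geq\min_ja_jd_j$.

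Conversely, let $t=F(k)$. The point $(k/i,b/i)$ lies in a lattice polygon inside the convex set $\{x,y>0,\ xy\geq t\}$. Triangulate this polygon using all of its lattice points, and let $p_0p_1p_2$ be a triangle containing the point. Then $p_1-p_0$ and $p_2-p_0$ form a basis of $\mathbb Z^2$. Hence $(k,b)=n_0p_0+n_1p_1+n_2p_2$ for nonnegative integers $n_0,n_1,n_2$ with sum $i$.
\end{proof}
Finally, we quote two known results.
\begin{prop}[Theorem 1 in \cite{BK}]\label{prop-BK}
A connected graph with at least two vertices, $v$ of which have degree different from $2$, has a spanning tree with at least $\frac14(v-2)+2$ leaves.
\end{prop}
\begin{prop}[\cite{HR}]\label{prop-HR}
The number $\mathsf p(r)$ of partitions of $r$ satisfies $\log\mathsf p(r)\sim\pi\sqrt{2r/3}$ as $r\to\infty$.
\end{prop}

\section{A decomposition of trees}\label{sec-cells}
In this section, we find a substitute for nodal domains that also works for multiple eigenvalues. The result is a form of the min-max principle for trees studied by Miclo \cite{Mi}. Since our loads may vanish, we give a direct proof, based on the leaf elimination of Jacobs and Trevisan \cite{JT}.
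\begin{defn}
Let $T$ be a forest. An \emph{exit} of a subtree $C$ is an edge $e$ of $T$ with exactly one end $x_e$ in $C$. A \emph{cell} is a nonempty subtree $C$ together with a length $\ell_C(e)\in(0,1]$ for each exit. For $u\in\R^{V(C)}$, let
$$\E^0_C(u)=\E_C(u)+\sum_e\frac{u(x_e)^2}{\ell_C(e)}.$$
Two cells $C,C'$ are \emph{disjoint} if they share no vertex and $\ell_C(e)+\ell_{C'}(e)\leq1$ for any common exit $e$.
\end{defn}
Thus cells are connected open sets in Friedman's geometric representation \cite{FR93} of $T$. Note that in a family of disjoint cells, the outer end of an exit of length $1$ belongs to no cell.
\begin{thm}\label{thm-cells}
Let $T$ be a forest, $c\in\R^{V(T)}$ and $Q(f)=\E_T(f)+\sum_xc_xf(x)^2$. Then there are $N(Q)$ disjoint cells $C$, each carrying a function $u\neq0$ with $\E_C^0(u)+\sum_{x\in C}c_xu(x)^2\leq0$.
\end{thm}
\begin{proof}
We use induction on $|V(T)|$. If $T$ has no edges, take the vertices with $c_x\leq0$. Otherwise, let $x$ be a leaf with neighbor $y$.

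Suppose first that $c_x\neq-1$. Then
$$Q(f)=Q'(f)+(1+c_x)\left(f(x)-\frac{f(y)}{1+c_x}\right)^2,$$
where $Q'$ is the form on $T-x$ in which $c_y$ is increased by $\frac{c_x}{1+c_x}$. Take $N(Q')$ cells for $Q'$. If $c_x>-1$, then $N(Q)=N(Q')$. We add $x$ to the cell containing $y$, if there is one, and put $u(x)=u(y)/(1+c_x)$. If $c_x<-1$, then $N(Q)=N(Q')+1$. Let $\ell=-1/c_x\in(0,1)$, so that $\frac{c_x}{1+c_x}=\frac1{1-\ell}$. We take $\{x\}$ as a new cell with an exit of length $\ell$. In the cell containing $y$, if there is one, we give the exit $xy$ the length $1-\ell$.

Suppose now that $c_x=-1$. Let $Q'$ be the form on $T-x-y$ in which $c_z$ is increased by $1$ for each neighbor $z$ of $y$. Then $Q(f)=Q'(f)+f(y)\xi(f)$, where the linear form $\xi$ contains $f(x)$ with coefficient $-2$. Using $\xi$ as a coordinate in place of $f(x)$, we get $N(Q)=N(Q')+1$. Take $N(Q')$ cells for $Q'$ and the new cell $\{x\}$, and give all exits leading to $y$ the length $1$.

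In each case the cells are disjoint, the expression in the statement keeps its value on the old cells, and it vanishes on the new one.
\end{proof}
For a cell $C$ of a loaded tree, let $\lambda(C)=\min_u\E^0_C(u)/\|u\|_\rho^2$. If $C$ has an exit, its \emph{type} is $(a,d,\theta)$, where
$$a=|V(C)|,\qquad d=\sum_{x\in C}\rho(x),\qquad\frac1\theta=\sum_e\frac1{\ell_C(e)}.$$
We have $\theta\leq1$, with equality only if $C$ has a single exit and its length is $1$.
\begin{cor}\label{cor-cells}
Let $(T,\rho)$ be a loaded tree with $\nu_i(T,\rho)\leq\nu<\infty$, where $i\geq2$. Then $T$ has $i$ disjoint cells $C$ with $\lambda(C)\leq\nu$. Each of them has an exit and a positive total load.
\end{cor}
\begin{proof}
Apply Theorem \ref{thm-cells} with $c=-\nu\rho$. As $i\geq2$, each cell has an exit. So $\E_C^0$ is positive definite, and $0<\E_C^0(u)\leq\nu\|u\|_\rho^2$.
\end{proof}

\section{Lower bounds for the first eigenvalue of a cell}\label{sec-first}
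In this section, we prove two estimates. The first is a rearrangement inequality. It is a variant, with prescribed total load, of \cite[Lemma 3.1]{FR96} and \cite[Theorem 5.1]{YY}.
\begin{lem}\label{lem-rearrange}
Let $C$ be a cell of type $(a,d,\theta)$ with $d\geq1$ and $\rho\leq D$. Then $\lambda(C)\geq\kappa_D(a,d,\theta)$. If equality holds, then $C$ is the loaded path $P_D(a,d)$ and all its exits are at $v_1$.
\end{lem}
\begin{proof}
Let $u\geq0$ be a minimizer for $\lambda(C)$. Order the vertices $x_1,\dots,x_a$ so that $g_j=u(x_j)$ is nondecreasing. An edge $x_px_r$ with $p<r$ contributes at least $\sum_{p\leq j<r}(g_{j+1}-g_j)^2$ to the energy. Every $j<a$ occurs for some edge, because $C$ is connected. Hence
$$\E_C^0(u)\geq g_1^2/\theta+\sum_{j<a}(g_{j+1}-g_j)^2.$$
For $0\leq j<a$ we have $\sum_{l>j}\rho(x_l)\leq\min\{d,D(a-j)\}=\sum_{l>j}\rho^*(v_l)$. Summation by parts gives $\|u\|_\rho^2\leq\|g\|_{\rho^*}^2$, and the inequality follows.

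If equality holds, then $0<g_1<\cdots<g_a$ by Lemma \ref{lem-path}. An edge with $r\geq p+2$, an exit not at $x_1$, or a difference between $\rho$ and $\rho^*$ would then make one of the two estimates strict.
\end{proof}
\begin{cor}\label{cor-size}
Let $C$ be a cell of type $(a,d,\theta)$.
\begin{enumerate}
\item If $m\geq2$ and $\lambda(C)\leq1/t_m$, then $a+d\geq m$. If $a+d=m$, then $C=P_\infty(a,d)$ with $|a-d|\leq1$.
\item If $\rho\equiv1$ and $\lambda(C)\leq4\sin^2\frac\pi{4m+2}$, then $a\geq m$. If $a=m$, then $C=P_1(m,m)$.
\end{enumerate}
In both equality cases, $C$ has a single exit, which is at $v_1$ and has length $1$.
\end{cor}
\begin{proof}
In (1) we have $t_m\leq1/\lambda(C)\leq d(a-1+\theta)\leq ad$, and we use \eqref{eq-ad}. In (2) we have $\kappa_1(m,m,1)\geq\lambda(C)\geq\kappa_1(a,a,\theta)\geq\kappa_1(a,a,1)$. In the equality cases all these inequalities are equalities, so $\theta=1$ and Lemma \ref{lem-rearrange} applies.
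\end{proof}
The second estimate controls the position of the load.
\begin{lem}\label{lem-depth}
Let $C$ be a cell of type $(a,d,\theta)$ with $\lambda(C)\leq1/t_m$, where $m\geq2$. Let $o$ be the outer end of an exit. List each vertex $z$ of $C$ exactly $\rho(z)$ times, as $z_1,\dots,z_d$, so that the distances $r_l={\rm dist}(o,z_l)$ are nondecreasing. Then
$$t_m\leq\sum_{l=1}^dr_l,\qquad t_m^2\leq\sum_{l=1}^d(2d-2l+1)r_l^2,\qquad r_d\geq m-d.$$
\end{lem}
\begin{proof}
Extend $u$ by $u(o)=0$, and let $w$ be the vector of its increments along the edges of $C$ and the chosen exit, directed away from $o$. Then $\E_C^0(u)\geq|w|^2$ and $\|u\|_\rho^2=|Aw|^2$, where the $l^{\rm th}$ row of $A$ is the indicator of the path from $o$ to $z_l$. So the largest eigenvalue of $AA^T$ is at least $t_m$. The $(l,l')$ entry of $AA^T$ lies between $0$ and $\min\{r_l,r_{l'}\}$. Taking the traces of this matrix and of its square gives the first two inequalities. The third follows from $t_m\leq r_dd$ and \eqref{eq-ad}.
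\end{proof}

\section{The number of small eigenvalues}\label{sec-count}
In this section, we fix $m\geq1$ and treat two settings at once. In the \emph{Steklov setting}, $B(G)$ is the set of leaves, $\lambda=\Lambda(m)$, and the model trees are the brooms $\Br(m)$. In the \emph{Laplacian setting}, $B(G)=V(G)$, $\lambda=4\sin^2\frac\pi{4m+2}$, and the model tree is the path with $m$ edges rooted at an end. For a connected graph $G$ on $n$ vertices, let
$$Q_G(f)=\E_G(f)-\lambda\sum_{x\in B(G)}f(x)^2,\qquad N(G)=N(Q_G).$$
\begin{defn}
An \emph{arm} of $G$ with root $o$ is a component $A$ of $G-o$ such that $G[A\cup\{o\}]$, rooted at $o$, is a model tree. If $p_o$ is the number of arms with root $o$, we put
$$\omega(G)=\sum_{o\in V(G)}\max\{p_o-1,0\}.$$
\end{defn}
For an arm $A$ with root $o=v_0$, define a function $\phi_A$, vanishing outside $A$, as follows. On a broom $\Br[a,d]$, let $\phi_A(v_j)=j$, and let $\phi_A=a+1/d$ on the $d$ leaves. On a path, let $\phi_A(v_j)=\sin\frac{j\pi}{2m+1}/\sin\frac\pi{2m+1}$. Then $\phi_A>0$ on $A$, and $L_G\phi_A=\lambda\mathbf 1_{B(G)}\phi_A$ on $A$. Hence
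\begin{equation}\label{eq-phi}
Q_G(\phi_A,g)=-g(o)\qquad\mbox{for all }g\in\R^{V(G)}.
\end{equation}
In particular, $\phi_A-\phi_{A'}\in\ker Q_G$ when $A$ and $A'$ have the same root.
\begin{lem}\label{lem-arms}
If $\omega(G)\geq1$, then distinct arms are disjoint, no arm contains the root of another, and $\lambda$ is an eigenvalue of multiplicity at least $\omega(G)$.
\end{lem}
\begin{proof}
Two arms share a root, so $n\geq2m+1$. Let $A\neq A'$ be arms, and let $e'$ be the bridge joining $A'$ to its root. Suppose that $e'$ has an end in $A$. Then the connected graph $G-A$ lies in one component of $G-e'$, and it is too large to lie in $A'$. Thus $A'\subset A$, which is impossible as $|A|=|A'|$. So $A$ avoids both ends of $e'$. Being connected and different from $A'$, it lies in the other component of $G-e'$. The differences $\phi_A-\phi_{A'}$ of arms with a common root now span a subspace of $\ker Q_G$ of dimension $\omega(G)$.
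\end{proof}
In the Laplacian setting, this multiplicity bound is due to Faria \cite{Fa} for $m=1$ and to Ghorbani \cite{Gh} in general. The key to Theorem \ref{thm-main} is that $\omega(G)$ also gives an upper bound.
\begin{thm}\label{thm-count}
Let $G$ be a connected graph on $n$ vertices with $N(G)\geq2$. Then
$$(m+1)N(G)\leq n+\omega(G).$$
\end{thm}
\begin{proof}
Since $\lambda\leq1$ and a single edge has eigenvalues $0$ and $2$, we have $n\geq3$. Consider first the Steklov setting with $m=1$. If the $b$ leaves have $r$ neighbors in total, then $N(G)\leq b$, $\omega(G)=b-r$ and $n\geq b+r$. This gives the claim, and we exclude this case from now on.

Let $G$ be a tree. In the Laplacian setting, apply Corollary \ref{cor-cells} to $G$ with $\nu=\lambda$. In the Steklov setting, apply it to $(G^\circ,\rho)$ with $\nu=1/t_m$, and add to each cell the leaves of $G$ adjacent to it. We obtain $N(G)$ disjoint sets of vertices. By Corollary \ref{cor-size}, each of them either has at least $m+1$ vertices, or is an arm whose root lies in none of the sets. Suppose that $p$ sets are of the second kind, with $r$ distinct roots. Then
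$$n\geq(m+1)N(G)-p+r\geq(m+1)N(G)-\omega(G).$$

In general we use induction on the number of edges. Let $xy$ be an edge on a cycle, and let $G'=G-xy$. Then
\begin{equation}\label{eq-edge}
Q_G(f)=Q_{G'}(f)+(f(x)-f(y))^2+\lambda\sum_{z\in B(G')\setminus B(G)}f(z)^2.
\end{equation}
So $N(G')\geq N(G)\geq2$, and the claim holds for $G'$. If $\omega(G)\geq\omega(G')$, we are done.

Suppose that $\omega(G)<\omega(G')$. An arm of $G'$ containing neither $x$ nor $y$ is an arm of $G$, and the arms of $G'$ are disjoint by Lemma \ref{lem-arms}. Hence $\omega(G)\geq\omega(G')-2$. Moreover, one end of the edge, say $x$, lies in an arm $A$ of $G'$ that shares its root with another arm $A'$. Let $f=\phi_A-\phi_{A'}\in\ker Q_{G'}$, so that $f(x)>0$.

We claim that $Q_G(f)>0$. If $f(x)\neq f(y)$, this is clear from \eqref{eq-edge}. If $f(x)=f(y)$, then $y\in A$, we are in the Steklov setting, and $x,y$ are leaves of $G'$. Then $x\in B(G')\setminus B(G)$, and the last term of \eqref{eq-edge} is positive.

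Let $W$ be a space of dimension $N(G)$ on which $Q_G\leq0$. Then $f\notin W$, and $Q_{G'}\leq0$ on $W+\R f$ because $f\in\ker Q_{G'}$. So $N(G')\geq N(G)+1$. Since $m+1\geq2$,
\[(m+1)N(G)\leq n+\omega(G')-(m+1)\leq n+\omega(G).\qedhere\]
\end{proof}
We also need to know that an arm acts as a Dirichlet condition at its root. For matrices on trees, this phenomenon goes back to Parter \cite{Pa}.
\begin{lem}\label{lem-attach}
Let $G$ be obtained from a connected graph $H$ by attaching $p$ model trees to the vertices of $S\neq\emptyset$, at least one to each. Then, for $q\geq0$, $N(G)\geq p+q$ if and only if $\lambda_q(H,S)\leq\lambda$.
\end{lem}
\begin{proof}
Let $Q_0$ be the restriction of $Q_G$ to the functions vanishing on $S$. It is the direct sum of a form on $V(H)\setminus S$ and a form on each attached arm $A$. The latter has the positive function $\phi_A$ in its kernel. By the Perron--Frobenius theorem, it is nonnegative with a one-dimensional kernel. So $N(Q_0)\geq p+q$ if and only if $\lambda_q(H,S)\leq\lambda$. Clearly $N(G)\geq N(Q_0)$, and it remains to prove the reverse inequality.

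Let $Y$ be a space of dimension $n-|S|-N(Q_0)$ on which $Q_0$ is positive definite. For each $o\in S$, choose an attached arm $A_o$ with root $o$. By \eqref{eq-phi}, for $y\in Y$ and $c\in\R^S$,
$$Q_G\Big(y+\sum_oc_o(\mathbf 1_o-\alpha\phi_{A_o})\Big)=Q_G\Big(y+\sum_oc_o\mathbf 1_o\Big)+2\alpha\sum_oc_o^2.$$
For large $\alpha$ this is positive definite in $(y,c)$. So $Q_G$ is positive definite on a space of dimension $n-N(Q_0)$, and $N(G)\leq N(Q_0)$.
\end{proof}

\section{Rigidity of minimal Steklov eigenvalues}\label{sec-rigidity}
In this section, we prove Theorems \ref{thm-main} and \ref{thm-Laplace}.
\begin{proof}[Proof for (1) of Theorem \ref{thm-main} and for Theorem \ref{thm-Laplace}]
We work in either setting of Section \ref{sec-count}. The $i^{\rm th}$ eigenvalue is at most $\lambda$ if and only if $N(G)\geq i$. Suppose that this holds. By Theorem \ref{thm-count},
$$\omega(G)\geq i(m+1)-n=i-s\geq1.$$
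By Lemma \ref{lem-arms} and Theorem \ref{thm-count}, the number of eigenvalues less than $\lambda$ is at most
$$N(G)-\omega(G)\leq\frac{n-m\,\omega(G)}{m+1}\leq s.$$
So the eigenvalues with indices $s+1,\dots,i$ are equal to $\lambda$. This proves the lower bound, and shows that equality holds exactly when $N(G)\geq i$.

A graph of the stated form has $N(G)\geq i$ by Lemma \ref{lem-attach}. Conversely, let $N(G)\geq i$. If $G$ has at least $i$ arms, choose $i$ of them. Otherwise choose all of them. Let $i-q$ be the number of chosen arms, $S$ the set of their roots, and $H$ the graph left when they are deleted. By Lemma \ref{lem-arms}, $H$ is connected, contains $S$ and has $qm+s$ vertices. If $q=0$, then $|S|\leq s$. If $q>0$, then $|S|=i-q-\omega(G)\leq s-q$. Finally, $\lambda_q(H,S)\leq\lambda$ by Lemma \ref{lem-attach}.
\end{proof}
\begin{rem}\label{rem-universal}
Let $H$ be any connected graph, $\emptyset\neq S\subset V(H)$, and let $q\geq0$ be such that $s=|V(H)|-qm\geq1$. Take $i>\max\{s,q+|S|\}$ and attach $i-q$ brooms $\Br(m)$ to $S$, at least one to each vertex. By Lemma \ref{lem-attach}, the resulting graph minimizes $\sigma_i$ if and only if $\lambda_q(H,S)\leq\Lambda(m)$. So every description of the minimizers has to decide this inequality for arbitrary $(H,S)$.
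\end{rem}
\begin{proof}[Proof for (2) of Theorem \ref{thm-main}]
Let $T_0$ be a spanning tree of $H^\circ$. Adding the handles of the $i-q$ brooms gives a spanning tree $T$ of $G^\circ$, and $\nu_i(T,\rho)\leq1/t_m$. Take $i$ cells as in Corollary \ref{cor-cells}, with total loads $d_1,\dots,d_i$. By Lemma \ref{lem-depth}, the $j^{\rm th}$ cell contains at least $m-d_j-1$ inner vertices of a path of $T$, and these are not leaves of $T$. As $|V(T)|+\sum d_j\leq n$, the number of leaves of $T$ is at most
$$|V(T)|-\sum_j(m-d_j-1)\leq s+i.$$
Among them are the $i-q$ ends of the handles and the leaves of $T_0$ outside $S$. So $T_0$ has at most $s+q+|S|\leq2s$ leaves.

The edges at any one vertex of $H^\circ$ extend to a spanning tree, so all degrees are at most $2s$. The second assertion follows from Proposition \ref{prop-BK}.
\end{proof}
\begin{proof}[Proof for (3) of Theorem \ref{thm-main}]
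The cores with $q=0$ give (a). Let $q=1$, so that $S=\{o\}$ and $H$ has $m+2$ vertices. Let $a=|V(H^\circ)|-1$, and let $d=m+1-a$ be the total load. By Lemma \ref{lem-leaves}, the eigenvalue condition in \eqref{eq-core} says that $t_m\E_{H^\circ}(u)\leq\|u\|_\rho^2$ for some $u\neq0$ with $u(o)=0$.

We first show that this forces $H^\circ$ to be a path starting at $o$. We may assume that $u\geq0$ and $\max u=u(z)=1$. Let $P$ be a shortest path from $o$ to $z$, of length $r$. Then
\begin{equation}\label{eq-geodesic}
t_m/r\leq t_m\E_{H^\circ}(u)\leq\|u\|_\rho^2\leq d.
\end{equation}
By \eqref{eq-ad}, $r\geq m-d=a-1$. If $r=a$, then $H^\circ=P$. If $r=a-1$, then $rd=t_m$ and equality holds throughout \eqref{eq-geodesic}. So $u$ increases strictly along $P$, it is constant on every other edge, and it equals $1$ where $\rho>0$. The only vertex $w$ of $H^\circ$ outside $P$ then has exactly one neighbor on $P$. Since $w$ is not a leaf of $H$, we have $\rho(w)>0$. Thus $u(w)=1$, its neighbor is $z$, and $H^\circ$ is again a path starting at $o$.

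Now let $H^\circ$ be the path $o=v_0\sim\cdots\sim v_a$ with $\rho(v_j)=d_j$ and $d_a\geq1$. Writing $u$ in terms of its increments, we see that $\max\|u\|_\rho^2/\E_{H^\circ}(u)$ is the largest eigenvalue of the positive semidefinite matrix
$$Z=\big(\min\{j,l\}\sqrt{d_jd_l}\big)_{j,l=1}^a.$$
Its trace is at most $ad\leq t_{m+1}\leq2t_m$, so all its other eigenvalues are at most $t_m$. Hence the largest one is at least $t_m$ if and only if $\det(I-Z/t_m)\leq0$. The principal minor of $Z$ with indices $j_1<\cdots<j_r$ is $\prod_l(j_l-j_{l-1})d_{j_l}$, where $j_0=0$. So this determinant is the left side of \eqref{eq-poly}.
\end{proof}
\begin{proof}[Proof for (4) of Theorem \ref{thm-main}]
We begin with the lower bound in \eqref{eq-count-m}. Let $m\geq2$, $a=\lfloor\frac{m+1}2\rfloor$ and $d=m+1-a$, so that $ad-a=t_m$. Let $y_1\geq\cdots\geq y_d=0$ be a partition of $\lfloor a/2\rfloor$, completed by zeros. Take a path $v_0\sim\cdots\sim v_a$ rooted at $v_0$, and add a leaf at $v_{a-y_l}$ for each $l$. The function $u(v_j)=j$ has energy $a$ on the path, and
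$$\|u\|_\rho^2=\sum_l(a-y_l)^2\geq a^2d-2a\sum_ly_l\geq a\,t_m.$$
Identify the roots of $s-1$ such trees. By Lemma \ref{lem-leaves}, the result is a core with $q=s-1$ and $|S|=1$. Attach to it $i-s+1$ copies of a fixed $\Br(m)$. Different partitions give different rooted trees, and a graph can be rooted in at most $n$ ways. Hence
$$M\geq\frac{\mathsf p(\lfloor a/2\rfloor)^{s-1}}{(s-1)!\,n},$$
and Proposition \ref{prop-HR} gives the lower bound.

For the upper bound, all implied constants may depend on $i$ and $s$. Let $G$ be a minimizer. By (2),
$$|E(G)|-n=|E(H^\circ)|-|V(H^\circ)|=O(1).$$
Take $i$ disjoint cells with $\lambda(C_j)\leq1/t_m$ in a spanning tree of $G^\circ$. Let their types be $(a_j,d_j,\theta_j)$, and write $a_j+d_j=m+e_j$. By Corollary \ref{cor-size}, $e_j\geq0$. As $\sum e_j\leq s<i$, some $e_j$ is zero, and the exit of that cell leads to a vertex in no cell. Therefore
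$$\sum_j\sqrt{e_j}\leq\sum_je_j\leq s-1.$$
The graph $G$ is obtained from the cells and their leaves by adding $O(1)$ vertices and edges, which can be done in $m^{O(1)}$ ways. So it suffices to show that, for fixed $e$, at most
\begin{equation}\label{eq-one-cell}
\exp\big((\sqrt e+o(1))\pi\sqrt{m/6}\big)
\end{equation}
loaded trees occur as cells $C$ with $a+d=m+e$ and $\lambda(C)\leq1/t_m$.

There are $O(m)$ choices of $(a,d)$. Since $t_m\leq ad\leq(m+e)^2/4$, we have
$$0\leq ad-t_m\leq em/2+O(1),\qquad a,d=m/2+O(\sqrt m).$$
We use the notation of Lemma \ref{lem-depth}. As $r_d\geq a-e$, the tree $C$ consists of a path starting at the chosen exit and at most $e$ further vertices. There are $m^{O(1)}$ choices for this tree and for the load on the further vertices. The rest of the load is then determined by the numbers $y_l=a-r_l$. These are the row lengths of a Young diagram $\mathcal Y=\{(l,c)\ |\ 1\leq c\leq y_l\}$. The first two inequalities of Lemma \ref{lem-depth} become $|\mathcal Y|\leq ad-t_m=O(m)$ and
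$$\sum_{(l,c)\in\mathcal Y}(2d-2l+1)(2a-2c+1)\leq a^2d^2-t_m^2\leq2ad(ad-t_m).$$
All terms on the left are positive, and those with $l,c\leq m^{2/3}$ equal $(4-o(1))ad$. So the part of $\mathcal Y$ in this square is a Young diagram with at most $(e/4+o(1))m$ boxes. By Proposition \ref{prop-HR}, the number of such diagrams is bounded by \eqref{eq-one-cell}. The rest of $\mathcal Y$ is determined by the lengths of the rows and columns longer than $m^{2/3}$. There are $O(m^{1/3})$ of these, which leaves $\exp(O(m^{1/3}\log m))$ choices. This proves \eqref{eq-count-m}.

Finally, fix $m$ and $s$. There are finitely many cores, and a core $(H,S)$ yields $O(i^{\epsilon|S|-1})$ minimizers. So only those with $|S|=s$ matter, and for them $q=0$ and $S=V(H)$. Label $V(H)$ by $1,\dots,s$. A minimizer is then given by $H$ and by $\epsilon s$ nonnegative integers with sum $i$, which count the brooms of each kind at each vertex. The number of such data is asymptotic to $\gamma_si^{\epsilon s-1}/(\epsilon s-1)!$. For almost all of them, the total numbers of brooms at the $s$ vertices are positive and distinct. By Lemma \ref{lem-arms}, the graph then has no other arms, so it determines the data up to exactly $s!$ relabelings. This proves \eqref{eq-count-i}.
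\end{proof}

\section{Minimal Steklov eigenvalues with prescribed boundary size}\label{sec-leaves}
In this section, we prove Theorem \ref{thm-leaves}. Let $D\in\{1,\infty\}$, $2\leq i\leq\min\{k,b\}$ and $b\leq Dk$. Let $\nu^*<\infty$ be the minimum of $\nu_i$ over the connected graphs on $k$ vertices with a load $\rho\leq D$ of total $b$. For $D=1$, this is the minimum of $\sigma_i(G,B)$ over all connected graphs on $k$ vertices and all sets $B$ of $b$ vertices. Define
$$K(k')=\min\Big\{\max_{1\leq j\leq i}\kappa_D(a_j,d_j,1)\ \Big|\ \sum a_j\leq k',\ \sum d_j\leq b\Big\},$$
where $1\leq d_j\leq Da_j$ and $\min\emptyset=+\infty$. The passage to a comb below follows the idea used for $i\,|\,n$ in \cite{FR96,YY}.
\begin{thm}\label{thm-loaded}
We have $K(k)\leq\nu^*\leq K(k-1)$, and $\nu^*$ is attained by a comb over a tree on $i$ vertices. If $\nu^*<K(k-1)$, then every minimizing tree is a comb over a tree $X$, with teeth $P_D(a_j,d_j)$, for which there are $\theta_1,\dots,\theta_i\in(0,1]$ satisfying
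\begin{equation}\label{eq-critical}
\kappa_D(a_j,d_j,\theta_j)=\nu^*,\qquad\sum_j\theta_j\leq i-1,\qquad\E_X(x)\leq\sum_j\frac{x_j^2}{\theta_j}\ \mbox{ on }\R^i.
\end{equation}
\end{thm}
\begin{proof}
Suppose that $K(k-1)$ is finite and is attained by $(a_j,d_j)$. Increase $a_1$, by at least one, so that $\sum a_j=k$. Then increase the $d_j$, keeping $d_j\leq Da_j$, so that $\sum d_j=b$. Form the comb with these teeth over the star with center $1$. At the far end of each tooth, place the minimizer for the original $\kappa_D(a_j,d_j,1)$, extended by zero. These $i$ functions vanish at the center, so no edge joins two of their supports. Since the loads have only increased, this comb has $\nu_i\leq K(k-1)$. Hence $\nu^*\leq K(k-1)$, and this comb is a minimizer in case of equality.

Let $T$ be any minimizing tree; a spanning tree of a minimizer is one. Take $i$ disjoint cells $C_j$ with $\lambda(C_j)\leq\nu^*$, of types $(a_j,d_j,\theta_j)$. By Lemmas \ref{lem-path} and \ref{lem-rearrange},
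$$\kappa_D(a_j,d_j,1)\leq\kappa^{(j)}:=\kappa_D(a_j,d_j,\theta_j)\leq\lambda(C_j)\leq\nu^*.$$
So $K(k)\leq K(\sum a_j)\leq\nu^*$.

Now let $\nu^*<K(k-1)$. Then $\sum a_j=k$, so the cells cover $V(T)$ and $\sum d_j=b$. Contracting them gives a tree $X$. Each edge $jl$ of $X$ is a common exit, with two lengths satisfying $\ell+\ell'\leq1$. Since $\theta_j$ is at most the length of any exit of $C_j$, we get $\sum\theta_j\leq i-1$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq-CS}
(x_j-x_l)^2\leq x_j^2/\ell+x_l^2/\ell',
\end{equation}
and this is strict if exactly one of $x_j,x_l$ vanishes. Summing over the edges gives the last inequality of \eqref{eq-critical}.

Suppose that $\kappa^{(j)}<\nu^*$ for some $j$. If $x\neq0$, then either $x_j\neq0$, or \eqref{eq-CS} is strict on some edge. So the form \eqref{eq-comb} with $\nu=\nu^*$ is negative definite. By Lemma \ref{lem-comb}, the corresponding comb over $X$ has $\nu_i<\nu^*$, a contradiction. Hence $\kappa^{(j)}=\lambda(C_j)=\nu^*$ for all $j$. By the equality case of Lemma \ref{lem-rearrange}, $T$ is itself that comb.
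\end{proof}
\begin{proof}[Proof of Theorem \ref{thm-leaves}]
Let $D=\infty$. Adding $\rho(v)$ leaves at each vertex $v$ of a comb produces a comb of brooms with exactly $b$ leaves. So Lemma \ref{lem-leaves} and Theorem \ref{thm-loaded} give $\tau=1/\nu^*$. By Lemma \ref{lem-hull}, $F=1/K$. This proves (1). If $\tau>F(k-1)$, the first condition in \eqref{eq-critical} reads
\begin{equation}\label{eq-teeth}
a_j=\lceil\tau/d_j\rceil,\qquad\theta_j=\tau/d_j-a_j+1.
\end{equation}

(2) Fix $t>0$. Consider rooted trees $X$ with a label $d_j\in\N$ at each vertex. Put $a_j=\lceil t/d_j\rceil$ and $\theta_j=t/d_j-a_j+1$, and let
$$w(X)=\Big(|V(X)|,\sum a_j,\sum d_j\Big),\qquad\Psi_X(x)=\sum_jx_j^2/\theta_j-\E_X(x).$$
Call $t$ admissible if $\Psi_X\geq0$ for some $X$ with $w(X)=(i,k,b)$. By Lemma \ref{lem-comb}, every admissible $t$ is at most $\tau$. By \eqref{eq-critical} and \eqref{eq-teeth}, $\tau$ is admissible if $\tau>F(k-1)$. It remains to show that $t$ is admissible if and only if $R_t(i,k,b)\geq0$.

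Let $r(X)\in[-\infty,\infty)$ be the infimum of $\Psi_X$ over the vectors equal to $1$ at the root. By homogeneity and continuity, $\Psi_X\geq0$ if and only if $r(X)\geq0$. For a single vertex, $r(X)=1/\theta_1$. Any larger $X$ is obtained from two rooted trees $X',X''$ by joining their roots and keeping the root of $X'$. Then $w(X)=w(X')+w(X'')$ and
$$r(X)=r(X')+\inf_{y\neq0}\big(r(X'')y^2-(1-y)^2\big).$$
The infimum is $-r(X'')/(r(X'')-1)$ if $r(X'')>1$, and $-\infty$ otherwise. It is nondecreasing in $r(X'')$. By induction, $R_t(w)=\max\{r(X)\ |\ w(X)=w\}$, which proves (2).

(3) Let $G$ be a minimizer. Every spanning tree of $G^\circ$ is a minimizing tree. So it is a comb in which each loaded vertex $z$ is the far end of a tooth with $\lceil\tau/\rho(z)\rceil$ vertices. Fix one spanning tree $T$ and a tooth $v_1\sim\cdots\sim v_a$. Suppose that an edge $e$ of $G^\circ$ outside $T$ has an end $v_l$ with $l\geq2$, and choose $l$ maximal. The path $v_{l-1}\sim\cdots\sim v_a$ together with $e$ contains no cycle, so it extends to a spanning tree $T'$. In $T'$, the vertex $v_a$ again ends a tooth with $a$ vertices. So $v_a$ is a leaf of $T'$, and all vertices within distance $a-2$ of it have degree at most $2$. But $v_l$ has degree at least $2$ in $T'$ if $l=a$, and at least $3$ if $l<a$. This contradiction shows that all edges outside $T$ join first vertices of teeth.

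(4) We claim that $\sum_j\tau/d_j\leq k-1$ for some $d_1,\dots,d_i\in\N$ with $\sum d_j\leq b$. If $\tau=F(k-1)$, this follows from Lemma \ref{lem-hull}. Otherwise, \eqref{eq-critical} and \eqref{eq-teeth} give $\sum_j\tau/d_j=k-i+\sum_j\theta_j\leq k-1$. By convexity, $\sum_j1/d_j$ is least when the $d_j$ have sum $b$ and differ by at most one, and then it equals $h$. So $\tau\leq(k-1)/h$, which is the stated bound.

If $t=(k-1)/h$ is a common multiple of $\lfloor b/i\rfloor$ and $\lceil b/i\rceil$, take these balanced $d_j$ and $a_j=t/d_j$. Then $\sum a_j=k-1$, so $\tau\geq F(k-1)\geq t$ by Lemma \ref{lem-hull}.
\end{proof}

\end{document}
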